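\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\eql}{\mathsf{eq}_L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\bD}{\boldsymbol D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
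\numberwithin{equation}{section}

\begin{document}
\title{\sffamily The cycles of periodic projections obey no variational
principle\\ beyond the factor $\sin(\pi/m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baillon, Combettes, and Cominetti proved that the limit cycles of periodic
projections onto $m\geq3$ closed convex sets are not the minimizers of any
function chosen independently of the sets. We determine how much optimality
survives. Once shrunk by the factor $\sin(\pi/m)$, a cycle is no longer, in
the quadratic sense, than any closed polygon that visits the sets in order.
In dimension at least two, a function that has this property with a larger
factor is constant off the diagonal. No regularity is assumed, and the sets
may be restricted to hyperplanes or to balls. We also show that minimizers
cannot locate the cycles approximately, and that neither local minimizers nor
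other sweeping orders restore a characterization. The sharp factor is found
as well for relaxed and for averaged projection methods.
\end{abstract}

\section{Introduction}

The setting is a real Hilbert space $\HH$, whose scalar product and norm are
written $\scal{\cdot}{\cdot}$ and $\|\cdot\|$. By a \emph{family} we mean an
ordered family $(C_1,\ldots,C_m)$ of nonempty closed convex subsets of $\HH$.
Its projection operators are $P_1,\ldots,P_m$, and
$\bC=C_1\times\cdots\times C_m$. The method of periodic projections applies
$P_m,\ldots,P_1$ in turn and then starts over. When one set is bounded,
Gubin, Polyak, and Raik \cite{GPR} showed that the successive sweeps converge
weakly to a cycle, in the following sense.

\begin{definition}
Indices being read modulo $m$, a tuple $\by=(y_1,\ldots,y_m)\in\HH^m$ is a
\emph{cycle} of the family if $y_i=P_iy_{i+1}$ for every $i$. The cycles form
the set $\cyc(\bC)$. The diagonal of $\HH^m$ and the quadratic length of
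$\by\in\HH^m$ are
\begin{equation}
\bD=\{(y,\ldots,y)\mid y\in\HH\}\quad\text{and}\quad
\ell(\by)=\Big(\sum_{i=1}^m\|y_i-y_{i+1}\|^2\Big)^{1/2}.
\end{equation}
\end{definition}

For $m=2$ the cycles are the minimizers of $\ell$ over $\bC$ \cite{CG}. For
$m\geq3$ and $\dim\HH\geq2$, Baillon, Combettes, and Cominetti
\cite[Theorem~2.3]{BCC} proved that no function $\Phi\colon\HH^m\to\RR$ has
$\cyc(\bC)$ as its set of minimizers over $\bC$ for every family. Later work
has described the cycles through their difference vectors \cite{ABRW},
studied their limits under vanishing relaxation \cite{BCC2,CRW}, or replaced
them by other tuples \cite{CR}; see also the survey \cite{CZ}. To our
knowledge, the impossibility theorem itself has not been strengthened.

That theorem excludes an equality between two sets, and its proof uses both
inclusions. It leaves open whether either inclusion can hold, exactly or
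approximately.

\begin{question}\label{q}
Let $m\geq3$.
\begin{enumerate}
\item\label{qa}
For which $\rho\in\left]0,1\right]$ is there a function
$\Phi\colon\HH^m\to\RR$, not constant on $\HH^m\smallsetminus\bD$, such that
every family satisfies
\begin{equation}\label{e:rho}
(\forall\by\in\cyc(\bC))(\forall\bz\in\bC)\quad\Phi(\rho\by)\leq\Phi(\bz)\,?
\end{equation}
\item\label{qb}
Is there a function whose minimizers over $\bC$ always lie within a fixed
multiple of $\ell(\by)$ of some cycle $\by$?
\end{enumerate}
\end{question}

For $\rho=1$, \eqref{e:rho} asks only that the cycles be among the
minimizers. For a positively homogeneous $\Phi\geq0$, it says that they are
optimal within the factor $1/\rho$. Functions that are constant off $\bD$ are
discarded because they are constant on $\bC$ whenever the sets have no common
point. The question is also of interest for special sets, notably for the
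hyperplanes of Kaczmarz's method, which the theorem of \cite{BCC} does not
cover.

Our main result (Theorem~\ref{t:main}) is that the answer to \ref{qa} is
exactly $\rho\leq\sin(\pi/m)$ when $\dim\HH\geq2$, even if only hyperplanes
or only balls are allowed. Above this threshold we find all the functions
that satisfy \eqref{e:rho}. The answer to \ref{qb} is negative
(Theorem~\ref{t:far}). Each of these results contains
\cite[Theorem~2.3]{BCC}, and both are proved in Section~\ref{s:2}.
Section~\ref{s:3} treats averaged and relaxed projections, arbitrary periodic
sweeps, and local minimizers.

Three earlier ideas enter the proofs. Propagating inequalities along a
polygonal spiral comes from \cite[Theorem~2.1]{BCC}. Closed improvement paths
are the classical obstruction to ordinal potentials in game theory
\cite{Ewe,VN}. Our upper bounds are estimates of the price-of-anarchy type;
compare \cite{BKO,Per}, where the objective is fixed in advance. The main
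work here is the matching lower bound for all objectives at once.

\section{A sharp answer to Question~\ref{q}}\label{s:2}

From now on $m\geq3$, $\HH^m$ carries the Hilbert product norm, and
$\one=(1,\ldots,1)$. Inequalities in $\RR^m$, strict or not, are meant in
every entry. A real $m\times m$ matrix $L$ acts on $\HH^m$ by
$(L\by)_i=\sum_jL_{ij}y_j$. With Section~\ref{s:3} in mind, we work with the
following matrices.

\begin{definition}
The matrix $L$ is \emph{admissible} if $L\one=0$ and there is
$\omega\in\left]0,+\infty\right[^m$ such that $\omega^\top L=0$ and the
bilinear form $b(q,p)=\sum_i\omega_iq_i(Lp)_i$ satisfies $b(p,p)>0$ for every
nonconstant $p\in\RR^m$. The set of \emph{equilibria} of a family is then
\begin{equation}
\eql(\bC)=\big\{\by\in\HH^m\bigm|(\forall i)\;\;
y_i=P_i\big(y_i-(L\by)_i\big)\big\}.
\end{equation}
\end{definition}

Let $L$ be admissible. Then $L_{ii}>0$, $\ker L=\RR\one$, and
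\begin{equation}\label{e:ran}
\operatorname{ran}L=\{r\in\RR^m\mid\omega^\top r=0\}.
\end{equation}
In particular, $\omega$ is unique up to a factor. Adding a constant vector to
either argument does not change $b$. We equip
$W=\{p\in\RR^m\mid\sum_ip_i=0\}$ with the scalar product
$[p,q]=(b(p,q)+b(q,p))/2$. On $W$ we can write $b(q,p)=[q,Tp]$, where
$T=\Id+J$ and $J$ is skew-adjoint. The \emph{angle} of $L$ is
\begin{equation}
\theta=\arctan\|J\|\in\left[0,\pi/2\right[,
\end{equation}
the operator norm being that of $(W,[\cdot,\cdot])$.

For $\by$ and $\bz$ in $\HH^m$, set
\begin{equation}
b(\bz,\by)=\sum_i\omega_i\scal{z_i}{(L\by)_i}\quad\text{and}\quad
\Gamma(\by,\bz)=\big(\scal{z_i-y_i}{(L\by)_i}\big)_{1\leq i\leq m}.
\end{equation}
Expanding in an orthonormal basis shows that $b(\by,\by)>0$ if
$\by\notin\bD$. By the projection theorem,
\begin{equation}\label{e:vi}
\by\in\eql(\bC)\quad\Leftrightarrow\quad\by\in\bC\;\text{ and }\;
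(\forall\bz\in\bC)\;\;\Gamma(\by,\bz)\geq0.
\end{equation}
Since $\omega^\top\Gamma(\by,\bz)=b(\bz-\by,\by)$, it follows that
\begin{equation}\label{e:sum}
(\forall\by\in\eql(\bC))(\forall\bz\in\bC)\quad b(\by,\by)\leq b(\bz,\by).
\end{equation}
Thus all equilibria lie in $\bD$ when $\bC$ meets $\bD$. If $\by$ and $\by'$
are equilibria, the nonnegative numbers $b(\by'-\by,\by)$ and
$b(\by-\by',\by')$ add up to $-b(\by-\by',\by-\by')\leq0$. Hence
\begin{equation}\label{e:two}
(\forall\by\in\eql(\bC))(\forall\by'\in\eql(\bC))\quad\Gamma(\by,\by')=0.
\end{equation}

The cycles are the equilibria for the matrix $L_0$ given by
$(L_0p)_i=p_i-p_{i+1}$. It is admissible with $\omega=\one$, and
$\|L_0\by\|^2=\ell(\by)^2=2b(\by,\by)$. In the Fourier basis of the
complexification of $W$, $L_0$ has the eigenvalues
$\mu_k=1-e^{2\pi\mathrm ik/m}$, $1\leq k\leq m-1$, and $T$ has the eigenvalues
$\mu_k/\operatorname{Re}\mu_k=1-\mathrm i\cot(\pi k/m)$. Therefore
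\begin{equation}\label{e:L0}
L=L_0\quad\Rightarrow\quad\tan\theta=\cot(\pi/m)>0\quad\text{and}\quad
\cos\theta=\sin(\pi/m).
\end{equation}

We shall join any two tuples outside $\bD$, up to scale, by a chain in which
each term is an equilibrium of a family that contains the next term, and
which contracts at a rate close to $\cos\theta$. We first do this in $\RR^m$,
with the $m$ conditions in \eqref{e:vi} replaced by their weighted sum.

\begin{lemma}\label{l:scalar}
Let $L$ be admissible with $\theta>0$, let $\rho>\cos\theta$, and let $p$ and
$q$ be nonconstant vectors in $\RR^m$. For arbitrarily large $N$, there exist
$p^1=p$, $p^2,\ldots,p^{N-1}$, $p^N=\rho^Nq$ in $\RR^m$ at which the functions
\begin{equation}
g_k=b(p^{k+1}-p^k,p^k),\qquad1\leq k\leq N-1,
\end{equation}
all vanish, and at which the derivative of $(g_1,\ldots,g_{N-1})$ with
respect to $(p^2,\ldots,p^{N-1})$ is surjective.
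\end{lemma}

\begin{proof}
Since $b$ ignores constant vectors, we may assume that $p,q\in W$. For nonzero
$u,v\in W$, call $u\to v$ a \emph{step} if $[v-u,Tu]=0$. As $[u,Tu]=[u,u]$,
\begin{equation}\label{e:ray}
[v,Tu]>0\quad\Rightarrow\quad u\to\frac{[u,u]}{[v,Tu]}\,v.
\end{equation}
Moreover, for all nonzero $u,v\in W$ there exist $a,a'\in W$ such that
\begin{equation}\label{e:three}
[a,Tu]>0,\qquad[a',Ta]>0,\qquad[v,Ta']>0.
\end{equation}
Indeed, $T$ is invertible and $\dim W\geq2$, so the open half-space
$\{a\mid[a,Tu]>0\}$ contains a point $a$ for which $Ta$ and $T^*v$ are
linearly independent. We then solve $[a',Ta]=[a',T^*v]=1$. By \eqref{e:ray},
three steps lead from $u$ to a positive multiple of $v$.

The normal form of $J$ provides an invariant plane $V\subset W$ on which
$R=(\cos\theta)T$ is a rotation of angle $\theta$. By \eqref{e:ray},
$u\to(\cos\theta)Ru$ for every nonzero $u\in V$. We go in three steps from $p$
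to some nonzero $v\in V$, and then in $n$ steps along this spiral to
$(\cos\theta)^nR^nv$. Let $a,a'$ be given by \eqref{e:three} for the pair
$(v,q)$. A subsequence of $(R^nv)$ converges to $v$, so
$[a,TR^nv]\geq[a,Tv]/2$ for infinitely many $n$. For these $n$, three more
steps of the form \eqref{e:ray}, through multiples of $a$, $a'$, and $q$, end
at $\beta_nq$, where $0<\beta_n\leq c(\cos\theta)^n$ and $c$ does not depend
on $n$.

Put $N=n+9$ and take such an $n$ large enough that $\beta_n<\rho^N$. We have
defined $p^1,\ldots,p^{N-2}$, the last of which is $r=\beta_nq$. Choose
$h\in W\smallsetminus\{0\}$ with $[h,Tr]=0$. The quadratic polynomial
\begin{equation}
s\mapsto[\rho^Nq-r-sh,\,T(r+sh)]
\end{equation}
equals $(\rho^N-\beta_n)\beta_n[q,q]>0$ at $0$ and has leading coefficient
$-[h,h]<0$. It therefore has a simple real root $s$. With $p^{N-1}=r+sh$, all
the $g_k$ vanish.

For $k\leq N-2$, moving $p^{k+1}$ in the direction $Tp^k$ leaves
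$g_1,\ldots,g_{k-1}$ fixed and changes $g_k$ at the rate $[Tp^k,Tp^k]>0$.
Moving $p^{N-1}$ in the direction $h$ leaves $g_1,\ldots,g_{N-2}$ fixed and
changes $g_{N-1}$ at a nonzero rate, because the root is simple. These $N-1$
directional derivatives form an invertible triangular matrix.
\end{proof}

The key point is that a second dimension lets us split the weighted sum back
into its $m$ terms without using any additional step.

\begin{theorem}\label{t:chain}
Suppose that $\dim\HH\geq2$, let $L$ be admissible with $\theta>0$, and let
$\rho>\cos\theta$. Let $\bx\in\HH^m$ satisfy $(L\bx)_i\neq0$ for every $i$,
and let $\bz\in\HH^m\smallsetminus\bD$. For arbitrarily large $N$, there is a
chain $\bx^0=\bx,\bx^1,\ldots,\bx^N=\rho^N\bz$ such that
$\Gamma(\bx^k,\bx^{k+1})=0$ for $0\leq k<N$, and there is another one such
that $\Gamma(\bx^k,\bx^{k+1})>0$ for $0\leq k<N$.
\end{theorem}

\begin{proof}
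Avoiding finitely many hyperplanes, we find a unit vector $e\in\HH$ such that
$\scal{e}{(L\bx)_i}\neq0$ for every $i$ and $q=(\scal{z_i}{e})_i$ is
nonconstant. Let $f$ be a unit vector orthogonal to $e$, and set
$p_i=\scal{x_i}{(L\bx)_i}/\scal{e}{(L\bx)_i}$. The vector $p$ is nonconstant,
since otherwise $b(\bx,\bx)=p_1\scal{e}{\sum_i\omega_i(L\bx)_i}=0$. Take
$N\geq3$ and $p^1,\ldots,p^N$ from Lemma~\ref{l:scalar}. Set $t_k=k-1$ for
$1\leq k<N$ and $t_N=0$, so that $t_{k+1}\neq t_k$. For $1\leq k<N$, the
equality $g_k=0$ and \eqref{e:ran} give $u^k\in\RR^m$ such that
\begin{equation}\label{e:split}
(\forall i)\quad(p_i^{k+1}-p_i^k)(Lp^k)_i+(t_{k+1}-t_k)(Lu^k)_i=0.
\end{equation}

Now regard $\xi=(p^1,\ldots,p^{N-1},u^1,\ldots,u^{N-1})$ as a variable, and
call $\overline\xi$ the value just constructed. Keep $\bx^0=\bx$,
$\bx^N=\rho^N\bz$, and $p^N=\rho^Nq$ fixed. For $\varepsilon\neq0$, set
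\begin{equation}
x_i^k=p_i^ke+\Big(\frac{t_k}{\varepsilon}+\varepsilon u_i^k\Big)f
\qquad(1\leq k<N).
\end{equation}
Since $L\one=0$, we have $(L\bx^k)_i=(Lp^k)_ie+\varepsilon(Lu^k)_if$. Together
with $t_1=0$, this shows that
$F(\varepsilon,\xi)=(\Gamma(\bx^k,\bx^{k+1}))_{0\leq k<N}$ is a polynomial in
$(\varepsilon,\xi)$, and so extends to $\varepsilon=0$. The entries of block
$0$ of $F(0,\xi)$ are $p_i^1\scal{e}{(L\bx)_i}-\scal{x_i}{(L\bx)_i}$, and
those of block $k\geq1$ are the left-hand sides of \eqref{e:split}. Hence
$F(0,\overline\xi)=0$.

The derivative of $F(0,\cdot)$ at $\overline\xi$ is surjective. Indeed, any
variation of block $0$ is produced by a variation of $p^1$. The
$\omega$-weighted sum of block $k\geq1$ is $g_k$, so by Lemma~\ref{l:scalar}
the variations of all these sums can then be prescribed through
$p^2,\ldots,p^{N-1}$. What remains to be adjusted in block $k$ lies in
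$\operatorname{ran}L$ by \eqref{e:ran}. It is produced by a variation of
$u^k$, which affects no other block.

By the implicit function theorem, for all sufficiently small $\varepsilon$
and $\eta$ there exists $\xi$ such that every entry of $F(\varepsilon,\xi)$
equals $\eta$. We take $\varepsilon\neq0$, with $\eta=0$ for the first chain
and $\eta>0$ for the second.
\end{proof}

By a \emph{test class} we mean any one of the following six classes of
subsets of $\HH$: the closed affine hyperplanes, the closed half-spaces, the
lines, the compact segments, the closed balls, or all nonempty closed convex
sets. A pair $(\by,\bz)$ is \emph{realized} in a class if some family of sets
from that class satisfies $\by\in\eql(\bC)$ and $\bz\in\bC$. In that case
$(t\by,t\bz)$ is realized too, for every $t>0$.

\begin{corollary}\label{c:chain}
Suppose that $\dim\HH\geq2$, let $L$ be admissible with $\theta>0$, let
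$\rho>\cos\theta$, and fix a test class. For all
$\bx,\bz\in\HH^m\smallsetminus\bD$ and for arbitrarily large $N$, there is a
chain $\bx^0=\bx,\ldots,\bx^N=\rho^N\bz$ whose pairs $(\bx^k,\bx^{k+1})$ are
all realized in that class.
\end{corollary}

\begin{proof}
By \eqref{e:vi}, a pair $(\by,\by')$ can be realized one index at a time. If
$(L\by)_i=0$, any member of the class that contains $y_i$ and $y_i'$ will do.
Let $(L\by)_i\neq0$. If $\Gamma_i(\by,\by')=0$, we can use the hyperplane
through $y_i$ normal to $(L\by)_i$, one of the half-spaces it bounds, or a
line or segment in it that contains $y_i$ and $y_i'$. If
$\Gamma_i(\by,\by')>0$, we can use the ball of center $y_i+t(L\by)_i$ and
radius $t\|(L\by)_i\|$, which contains $y_i'$ for large $t$. Thus the second
chain of Theorem~\ref{t:chain} is realized by balls, and the first one in the
other classes.

It remains to deal with the zero entries of $L\bx$. Choose nonzero vectors
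$\nu_i\perp(L\bx)_i$; in the case of balls, take instead $\nu_i=(L\bx)_i$
whenever this vector is nonzero. For $s\in\left]0,+\infty\right[^m$ and
$\bx'=(x_i+s_i\nu_i)_i$, the pair $(\bx,\bx')$ is realized. Each $(L\bx')_i$
is an affine function of $s$, and it is nonconstant since $L_{ii}\nu_i\neq0$.
So there is an $s$ for which none of them vanishes. We conclude by applying
Theorem~\ref{t:chain} to $\bx'$ and $\rho\bz$.
\end{proof}

We can now settle Question~\ref{q}\ref{qa}.

\begin{theorem}\label{t:main}
Suppose that $\dim\HH\geq2$, let $m\geq3$, and fix a test class.
\begin{enumerate}
\item\label{m1}
For every family, every $\by\in\cyc(\bC)$, and every $\bz\in\bC$, we have
$\sin(\pi/m)\,\ell(\by)\leq\ell(\bz)$. Thus $\Phi=\ell$ satisfies
\eqref{e:rho} whenever $0<\rho\leq\sin(\pi/m)$.
\item\label{m2}
Let $\sin(\pi/m)<\rho\leq1$. A function $\Phi\colon\HH^m\to\RR$ satisfies
\eqref{e:rho} for all families in the test class if and only if there are real
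numbers $\alpha\leq\beta$ such that $\Phi=\alpha$ on $\bD$ and $\Phi=\beta$ on
$\HH^m\smallsetminus\bD$.
\item\label{m3}
Let $\kappa>0$, $r>0$, and $\Phi\colon\HH^m\to\left[0,+\infty\right[$. Suppose
that $\Phi(\bx)>0$ for some $\bx\notin\bD$, and that $\Phi(t\bz)=O(t^r)$ as
$t\downarrow0$ for some $\bz\notin\bD$. If $\Phi(\by)\leq\kappa\inf\Phi(\bC)$
for every cycle $\by$ of every family in the test class, then
\begin{equation}
\kappa\geq\big(\sin(\pi/m)\big)^{-r}.
\end{equation}
This constant is attained by $\Phi=\ell^{\,r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $L=L_0$ and recall \eqref{e:L0}.

\ref{m1}: Let $\overline\bz$ be the projection of $\bz$ onto $\bD$. Since
$L_0$ is normal and $|\mu_k|\geq2\sin(\pi/m)$, we have
$\ell(\bz)\geq2\sin(\pi/m)\|\bz-\overline\bz\|$. By \eqref{e:sum},
\begin{equation}
\frac{\ell(\by)^2}{2}\leq b(\bz-\overline\bz,\by)
\leq\|\bz-\overline\bz\|\,\ell(\by)
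\leq\frac{\ell(\bz)\,\ell(\by)}{2\sin(\pi/m)}.
\end{equation}

\ref{m2}: Suppose that \eqref{e:rho} holds in the test class. Let
$\bx,\bz\notin\bD$ and take a chain from Corollary~\ref{c:chain}. Applying
\eqref{e:rho} to the realized pair $\rho^{-k-1}(\bx^k,\bx^{k+1})$ gives
$\Phi(\rho^{-k}\bx^k)\leq\Phi(\rho^{-k-1}\bx^{k+1})$. Hence
$\Phi(\bx)\leq\Phi(\bz)$ and, by symmetry, $\Phi$ is constant off $\bD$. If
$\by\in\bD$, then $L\by=0$, so $(\by/\rho,\bz)$ is realized for every
$\bz\in\HH^m$. Thus every point of $\bD$ minimizes $\Phi$ over $\HH^m$.

Conversely, a function of the stated form could violate \eqref{e:rho} only
with $\by\notin\bD$ and $\bz\in\bD$, which \eqref{e:sum} rules out.

\ref{m3}: Let $\sin(\pi/m)<\rho<1$. By Corollary~\ref{c:chain}, there is a
constant $c$ such that
\begin{equation}
0<\Phi(\bx)\leq\kappa^N\Phi(\rho^N\bz)\leq c(\kappa\rho^r)^N
\end{equation}
for arbitrarily large $N$. Therefore $\kappa\rho^r\geq1$, and we let
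$\rho\downarrow\sin(\pi/m)$. The last assertion follows from \ref{m1}.
\end{proof}

\begin{remark}
Selecting a preferred cycle does not help. By \eqref{e:two}, two cycles $\by$
and $\by'$ of a family of balls agree at every index $i$ such that
$y_i\neq y_{i+1}$. A cycle is determined by any one of its entries, so a
cycle outside $\bD$ is unique. The proof of \ref{m2} therefore shows that
$\Phi$ is constant off $\bD$ as soon as \emph{some} cycle of each family of
balls satisfies the inequality in \eqref{e:rho}.
\end{remark}

Next we answer Question~\ref{q}\ref{qb}. The case $\kappa=0$ already implies
\cite[Theorem~2.3]{BCC}.

\begin{theorem}\label{t:far}
Suppose that $\dim\HH\geq2$, let $m\geq3$, and let $\kappa\geq0$. No function
$\Phi\colon\HH^m\to\RR$ has the following property: for every family of
compact sets with no common point, $\Phi$ has a minimizer over $\bC$, and each
minimizer $\bz$ satisfies $\|\bz-\by\|\leq\kappa\,\ell(\by)$ for some
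$\by\in\cyc(\bC)$.
\end{theorem}

\begin{proof}
Take $L=L_0$, so that $\ell(\by)=\|L\by\|$, and suppose that $\Phi$ has the
property. Fix orthonormal vectors $e,f\in\HH$ and, for $p,w\in\RR^m$, write
$(p,w)$ for the tuple $(p_ie+w_if)_i$. Set $q=(3,0,\ldots,0)$ and
\begin{equation}
B_i=\big\{se+tf\bigm||s-q_i|\leq1,\ |t|\leq\kappa\|Lq\|+1\big\}.
\end{equation}
Since $B_1\cap B_2=\varnothing$, $\Phi$ has a minimizer $\bz^0=(p^0,w^0)$ over
$B_1\times\cdots\times B_m$. The vector $p^0$ is nonconstant because
$p_1^0\geq2>p_2^0$. We shall find a better point in this product.

Apply Lemma~\ref{l:scalar} with $\rho=1$ to join $q$ to $p^0$. By
surjectivity, a perturbation of the intermediate vectors makes every $g_k$
positive. After reversing and relabeling the chain, we have vectors
$p^0,\ldots,p^N=q$, with $N\geq2$, such that $b(p^{k-1}-p^k,p^k)>0$ for
$1\leq k\leq N$. Set $t_k=k$ for $0\leq k<N$ and $t_N=0$. By \eqref{e:ran},
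there are $u^1,\ldots,u^N\in\RR^m$ such that
\begin{equation}\label{e:pos}
(\forall i)\quad(p_i^{k-1}-p_i^k)(Lp^k)_i+(t_{k-1}-t_k)(Lu^k)_i
=\frac{b(p^{k-1}-p^k,p^k)}{\omega^\top\one}>0.
\end{equation}
Set $\by^k=(p^k,\varepsilon^{-1}t_k\one+\varepsilon u^k)$. For small
$\varepsilon>0$, we construct $\bz^1,\ldots,\bz^N$ such that
$\Phi(\bz^k)<\Phi(\bz^{k-1})$ and, as $\varepsilon\downarrow0$,
\begin{equation}\label{e:ind}
\bz^k=\big(p^k+O(\varepsilon),\ \varepsilon^{-1}t_k\one+O(1)\big).
\end{equation}

The tuple $\bz^0$ has the form \eqref{e:ind}. Suppose that $\bz^{k-1}$ does.
Then $\Gamma_i(\by^k,\bz^{k-1})$ differs from \eqref{e:pos} by
$O(\varepsilon)$, so it is positive. Hence $\by^k$ is an equilibrium of the
segments $[y_i^k,z_i^{k-1}]$, and by \eqref{e:two} it is the only one. These
segments have no common point, since $\by^k\notin\bD$. Let $\bz^k$ minimize
$\Phi$ over their product. Like every such minimizer, it satisfies
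\begin{equation}\label{e:near}
\|\bz^k-\by^k\|\leq\kappa\|L\by^k\|=\kappa\|Lp^k\|+O(\varepsilon).
\end{equation}
Each segment has length at least $1/(2\varepsilon)$. Consequently $\bz^{k-1}$
is not a minimizer, that is, $\Phi(\bz^k)<\Phi(\bz^{k-1})$. Furthermore,
$z_i^k=y_i^k+s_i(z_i^{k-1}-y_i^k)$ with $s_i=O(\varepsilon)$, which gives
\eqref{e:ind}.

Finally, since $p^N=q$ and $t_N=0$, \eqref{e:ind} and \eqref{e:near} show that
$\bz^N\in B_1\times\cdots\times B_m$ for small $\varepsilon$. As
$\Phi(\bz^N)<\Phi(\bz^0)$, this contradicts the choice of $\bz^0$.
\end{proof}

\begin{remark}
The hypothesis $\dim\HH\geq2$ cannot be removed from Theorem~\ref{t:main} or
from Theorem~\ref{t:far}. Let $\HH=\RR$ and $\Phi(\by)=\max\by-\min\by$. A
cycle $\by\notin\bD$ has indices $i,j$ with $y_i=\max\by>y_{i+1}$ and
$y_j=\min\by<y_{j+1}$, whence $\min C_i=y_i$ and $\max C_j=y_j$. So every
cycle minimizes $\Phi$. If $\by\notin\bD$, every minimizer $\bz$ has its
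entries in $[y_j,y_i]$, and hence $\|\bz-\by\|\leq m\,\ell(\by)$.

An exact characterization, however, fails for $\HH=\RR$ as well. Write
$\chi_A\in\{0,1\}^m$ for the indicator of $A$, and suppose that the minimizers
of $\Phi$ are always the cycles. Taking $C_{k-1}=[0,1]$, $C_k=\{1\}$, and all
other sets equal to $\{0\}$ gives
$\Phi(\chi_{\{k-1,k\}})<\Phi(\chi_{\{k\}})$. Exchanging $C_{k-1}$ and $C_k$
gives $\Phi(\chi_{\{k-1\}})<\Phi(\chi_{\{k-1,k\}})$, because $m\geq3$. Thus
$\Phi(\chi_{\{k-1\}})<\Phi(\chi_{\{k\}})$ for every $k$ modulo $m$, which is
absurd.
\end{remark}

\section{Other projection algorithms}\label{s:3}

The arguments above give the sharp factor for every admissible matrix. In
particular, they identify those whose equilibria have an exact variational
characterization.

\begin{theorem}\label{t:gen}
Suppose that $\dim\HH\geq2$, and let $L$ be admissible with angle $\theta$.
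\begin{enumerate}
\item\label{g1}
There is a seminorm $\Psi$ on $\HH^m$, vanishing exactly on $\bD$, such that
$(\cos\theta)\Psi(\by)\leq\Psi(\bz)$ for every family, every
$\by\in\eql(\bC)$, and every $\bz\in\bC$.
\item\label{g2}
Let $\theta>0$ and replace cycles by equilibria. Then
Theorem~\ref{t:main}\ref{m2}--\ref{m3} holds with $\cos\theta$ and $\Psi$ in
place of $\sin(\pi/m)$ and $\ell$, and Theorem~\ref{t:far} holds with
$\|L\by\|$ in place of $\ell(\by)$.
\item\label{g3}
Some function has $\eql(\bC)$ as its set of minimizers over $\bC$ for every
family if and only if $\omega_iL_{ij}=\omega_jL_{ji}$ for all $i$ and $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{g1}: On $W$, the operator $Q=(T^*T)^{1/2}=(\Id-J^2)^{1/2}$ is positive
definite, commutes with $T$, and has norm $1/\cos\theta$. Put
$\psi(p)=[p,Qp]^{1/2}$. Since $[Tp,Q^{-1}Tp]=\psi(p)^2$,
\begin{equation}\label{e:psi}
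(\cos\theta)\psi(p)^2\leq b(p,p)\quad\text{and}\quad
b(q,p)=[Q^{1/2}q,Q^{-1/2}Tp]\leq\psi(q)\psi(p).
\end{equation}
Extend $\psi$ to $\RR^m$ by $\psi(p+t\one)=\psi(p)$. Set
$\Psi(\by)^2=\sum_e\psi\big((\scal{y_i}{e})_i\big)^2$, where $e$ runs through
an orthonormal basis of $\HH$. Summing \eqref{e:psi} over this basis, and
using \eqref{e:sum} and the Cauchy--Schwarz inequality, we get
$(\cos\theta)\Psi(\by)^2\leq b(\by,\by)\leq b(\bz,\by)\leq\Psi(\bz)\Psi(\by)$.

\ref{g2}: Apart from the attainment claim, which now follows from \ref{g1},
the proofs of these statements use only the admissibility of $L$ and the
value of its angle $\theta>0$.

\ref{g3}: The condition says that $b$ is symmetric, that is, $\theta=0$. In
that case $\by\mapsto b(\by,\by)$ is convex with partial gradients
$2\omega_i(L\by)_i$, and \eqref{e:vi} is its optimality condition over $\bC$.
If $\theta>0$, a characterizing function would be constant off $\bD$ by
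\ref{g2}. The tuple $\by$ of the centers of $m$ pairwise disjoint unit balls
would then be an equilibrium. This contradicts \eqref{e:vi}, since
$L\by\neq0$.
\end{proof}

\begin{corollary}\label{c:rev}
Suppose that $\dim\HH\geq2$, and let $A=(a_{ij})$ be an irreducible stochastic
matrix with stationary distribution $\omega$. The fixed points of the
iteration
\begin{equation}
(\forall i)\quad x_{i,n+1}=P_i\Big(\sum_ja_{ij}x_{j,n}\Big)
\end{equation}
are, for every family, the minimizers over $\bC$ of one and the same function
if and only if $A$ is reversible, i.e., $\omega_ia_{ij}=\omega_ja_{ji}$ for
all $i$ and $j$.
\end{corollary}

\begin{proof}
For $L=\Id-A$ we have $b(p,p)=\frac12\sum_{i,j}\omega_ia_{ij}(p_i-p_j)^2$. So
$L$ is admissible by irreducibility, and Theorem~\ref{t:gen}\ref{g3} applies.
\end{proof}

The positive results of \cite[Corollary~3.2]{BCC} and \cite{CR} correspond to
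reversible chains on a complete graph and on a star, respectively. In scalar
network games, a similar symmetry condition characterizes the existence of a
\emph{quadratic} best-response potential \cite[Theorem~4.6]{BKS}.

\begin{remark}
Relaxed periodic projections are covered too. Let
$\lambda\in\left]0,2\right[$, and let $S$ be the shift $(Sp)_i=p_{i+1}$. A
relaxed cycle satisfies $x_i=(1-\lambda)x_{i+1}+\lambda y_i$ with
$y_i=P_ix_{i+1}$. Eliminating $\bx$ shows that the tuples $\by$ so obtained
are the equilibria for $L=(\Id-S)(\Id-(1-\lambda)S)^{-1}$. This circulant
matrix has the eigenvalues $0$ and
$2/(2-\lambda+\mathrm i\lambda\cot(\pi k/m))$, $1\leq k\leq m-1$. It is
therefore admissible with $\omega=\one$, and the optimal approximation factor
is
\begin{equation}
\frac1{\cos\theta}=\sqrt{1+\Big(\frac{\lambda}{2-\lambda}\Big)^2
\cot^2\frac\pi m}.
\end{equation}
It exceeds $1$ for every $\lambda$, and it tends to $1$ as
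$\lambda\downarrow0$.
\end{remark}

Corollary~\ref{c:rev} might suggest that a symmetric sweep, such as
$P_1P_2P_3P_2$, has a variational characterization. Our last result shows that
it does not, even in terms of local minimizers. A \emph{sweep} is a periodic
surjection $\sigma\colon\mathbb Z\to\{1,\ldots,m\}$ such that
$\sigma(k+1)\neq\sigma(k)$ for all $k$. Let $n$ be its least period. A
\emph{$\sigma$-cycle} is a tuple $\by\in\HH^n$, indexed modulo $n$, such that
$y_k=P_{\sigma(k)}y_{k+1}$ for all $k$. Ordinary cycles correspond to
$\sigma(k)\equiv k$ modulo $m$.

\begin{theorem}
Suppose that $\dim\HH\geq2$, let $m\geq3$, and let $\sigma$ be a sweep with
least period $n$. There is no function $\Phi\colon\HH^n\to\RR$ whose local
minimizers over $C_{\sigma(1)}\times\cdots\times C_{\sigma(n)}$ are, for every
family, exactly the $\sigma$-cycles. The same holds for global minimizers.
\end{theorem}

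\begin{proof}
We use $\Gamma$ for the matrix $L_0$ of size $n\geq3$, and we write $k\sim l$
if $\sigma(k)=\sigma(l)$ and $k\not\equiv l$ modulo $n$. Let $U$ be the open
set of all $\by\in\HH^n$ whose differences $d_k=y_k-y_{k+1}$ satisfy
\begin{equation}\label{e:U}
\scal{d_k}{d_{k+1}}\neq0\ \text{ for all }k,\qquad
\scal{y_l-y_k}{d_k}>0\ \text{ whenever }k\sim l.
\end{equation}

\emph{Step 1: $U$ is nonempty.} In a plane of $\HH$, choose points
$c_1,\ldots,c_m$, no three collinear, such that the unit vectors
$e_{ji}=(c_i-c_j)/\|c_i-c_j\|$ satisfy
\begin{equation}\label{e:generic}
\scal{e_{ji}}{e_{ji'}+e_{ji''}}\neq0\quad\text{whenever }
j\notin\{i,i',i''\}.
\end{equation}
This is possible because each left-hand side has a nowhere dense zero set: it
is analytic on the connected set of $m$-tuples of distinct points, and it
equals $2$ when all the other points lie on a ray from $c_j$.

By Brouwer's theorem, the discs in this plane with centers $c_i$ and small
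radius $r$ have a $\sigma$-cycle $\by$. The discs are disjoint, so
$y_k=c_{\sigma(k)}+r\nu_k$, where $\nu_k$ is the unit vector along
$y_{k+1}-c_{\sigma(k)}$. Thus $\nu_k=e_{\sigma(k)\sigma(k+1)}+O(r)$. Suppose
that $y_k=y_l$. Then $\sigma(k)=\sigma(l)$ and $\nu_k=\nu_l$, which forces
$\sigma(k+1)=\sigma(l+1)$ for small $r$. The vector
$y_{k+1}-y_{l+1}=r(\nu_{k+1}-\nu_{l+1})$ is then a multiple of $\nu_k$, and it
is orthogonal to $\nu_{k+1}+\nu_{l+1}$. By \eqref{e:generic},
$\scal{\nu_k}{\nu_{k+1}+\nu_{l+1}}\neq0$ for small $r$, so $y_{k+1}=y_{l+1}$.
By induction, $\sigma$ is invariant under the shift by $l-k$, and therefore
$k\equiv l$ modulo $n$.

The points $y_1,\ldots,y_n$ are thus distinct. As $d_k$ is a positive multiple
of $-\nu_k$, the second condition in \eqref{e:U} follows from
$\scal{\nu_l}{\nu_k}<1$ for $k\sim l$. A small perturbation of $\by$ secures
the first.

\emph{Step 2: every nonempty open set $\Omega\subset U$ contains a closed
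chain $\by^0,\ldots,\by^N=\by^0$ with $\Gamma(\by^j,\by^{j+1})>0$ for
$0\leq j<N$.} Fix $\by\in\Omega$. For each $k$, there exist $a_k\perp d_k$ and
$a'_{k+1}\perp d_{k+1}$ such that $\scal{a_k}{a'_{k+1}}=1$. To obtain them,
rotate $d_k$ and $d_{k+1}$ by a right angle in a plane that contains both, and
rescale. Let $n_k\in\{1,\ldots,n\}$ be congruent to $k$ modulo $n$, and define
a loop $\bv$ by
\begin{equation}
v_k(t)=\sin(n_kt)\,a_k-\cos(n_{k-1}t)\,a'_k.
\end{equation}
Then $v_k(t)\perp d_k$ and, since $n_{k-1}\neq n_{k+1}$,
\begin{equation}
\int_0^{2\pi}\scal{\dot v_k(t)}{v_k(t)-v_{k+1}(t)}\,dt=\pi n_k>0.
\end{equation}
Set $\bv^j=\bv(2\pi j/N)$. The sums $\sum_{j<N}\Gamma_k(\bv^j,\bv^{j+1})$
converge to these integrals, so we can fix $N$ such that
$\gamma=N^{-1}\sum_{j<N}\Gamma(\bv^j,\bv^{j+1})>0$. Define $\bh^0=0$ and
\begin{equation}
h_k^{j+1}=h_k^j+\big(\gamma_k-\Gamma_k(\bv^j,\bv^{j+1})\big)
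\frac{d_k}{\|d_k\|^2}.
\end{equation}
Then $\bh^N=0$. The points $\by^j=\by+\varepsilon\bv^j+\varepsilon^2\bh^j$
form a closed chain, and
$\Gamma(\by^j,\by^{j+1})=\varepsilon^2\gamma+O(\varepsilon^3)$. Any
sufficiently small $\varepsilon>0$ will do.

\emph{Step 3: conclusion.} For $\by\in U$, set
\begin{equation}
C_i(\by)=\bigcap_{\sigma(k)=i}
\big\{x\in\HH\bigm|\scal{x-y_k}{y_k-y_{k+1}}\geq0\big\},\qquad
\bC(\by)=\prod_{k=1}^nC_{\sigma(k)}(\by).
\end{equation}
By \eqref{e:U}, $\by$ is a $\sigma$-cycle of this family. Choose a nonempty
open set $U_0\subset U$ so small that $\scal{z_l-y_k}{y_k-y_{k+1}}>0$ for all
$\by,\bz\in U_0$ and $k\sim l$. If $\by,\bz\in U_0$ and $\Gamma(\by,\bz)>0$,
then $\bz$ is interior to $\bC(\by)$. Since $z_k\neq z_{k+1}$, such a $\bz$ is
not a $\sigma$-cycle of the family $(C_i(\by))_i$.

Suppose that $\Phi$ exists, in either version of the statement. Then $U_0$ is
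the union over the integers $s\geq1$ of the sets
\begin{equation}
E_s=\big\{\by\in U_0\bigm|\Phi(\by)\leq\Phi(\bz)\text{ for all }
\bz\in\bC(\by)\text{ with }\|\bz-\by\|<1/s\big\}.
\end{equation}
By Baire's theorem, some $E_s$ is dense in a nonempty open set
$\Omega\subset U_0$, which we may take of diameter less than $1/s$. The
inequalities in Step~2 are strict, so the closed chain can be moved into
$E_s\cap\Omega$. Then
$\Phi(\by^0)\leq\Phi(\by^1)\leq\cdots\leq\Phi(\by^N)=\Phi(\by^0)$, and hence
$\Phi(\by^1)=\Phi(\by^0)$. It follows that $\by^1$ is a local minimizer over
$\bC(\by^0)$, and a global one if $\by^0$ is. Yet $\by^1$ is not a
$\sigma$-cycle of that family, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{t:main}\ref{m1} applies to $\sigma$-cycles with $n$ in place of
$m$. We have not determined the optimal factor for sweeps that visit a set
more than once per period.
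\end{remark}

\end{document}
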